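\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Simp}{\mathcal{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ptensor}{\mathbin{\widehat{\otimes}}}

\title{An elementary proof of the multiplication theorem\\
for operator Fig\`a-Talamanca--Herz algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a locally compact group $G$ and $p\in(1,\infty)$, V.~Runde defined an operator space
version $OA_p(G)$ of the Fig\`a-Talamanca--Herz algebra. He proved that $OA_q(G)$ acts
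completely contractively on it by pointwise multiplication whenever $q$ lies between $p$
and $2$. We give a short proof that starts from the definitions and uses only classical
interpolation. It needs neither operator space valued $L^p$-spaces nor the operator Hilbert
space. The main tool is a weighted H\"older inequality that characterizes the completely
contractive bilinear maps on $L^p(G)\times L^{p'}(G)$. We also recover Runde's inclusion
theorem and his characterization of amenability.
\end{abstract}

\section*{Introduction}

The coefficient functions of the regular representation of a locally compact group $G$ on
$L^p(G)$ generate a Banach space $A_p(G)$, which for $p=2$ is P.~Eymard's Fourier algebra
(\cite{Eym}). C.~Herz proved in \cite{Her} that $A_q(G)$ multiplies $A_p(G)$ contractively
into itself if $q$ lies between $p$ and $2$. In particular, $A_p(G)$ is a Banach algebra.

In \cite{Run}, V.~Runde repeated the construction with the operator spaces $OL^p(G)$ of
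G.~Pisier (\cite{Pis1}, \cite{Pis2}) and obtained operator spaces $OA_p(G)$. His main
theorem says that, for the same exponents, multiplication
\[
  OA_q(G)\ptensor OA_p(G)\to OA_p(G)
\]
is completely contractive. His proof first develops a theory of operator $p$-spaces. This
rests on Pisier's duality, Fubini, and interpolation theorems for $L^p$-spaces with values
in an operator space, and on the identifications $OL^2=OH=(R_p,C_p)_{1/2}$. The product is
then factored through an auxiliary space $OA_{p,q}(G\times G)$ by means of a fundamental
operator, which has to be shown completely isometric on mixed norm spaces. We know of no
other proof. The related results in \cite{LNR}, \cite{Daw}, and \cite{Arh} concern other
matricial structures or other algebras.

The proof below uses none of these tools; from Pisier's theory it takes only the definition
of $OL^p(G)$. Polar decomposition writes each simple matrix valued function, up to constant
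matrix factors, as an explicit \emph{atom}. This turns complete contractivity into a scalar
inequality of H\"older type. Each atom belongs to an analytic family with two parameters
$(s,t)$. The H\"older inequality and the invariance of Haar measure bound the product at the
three points
\[
  \Big(\frac1p,\frac1p\Big),\qquad \Big(\frac1p,\frac1{p'}\Big),\qquad
  \Big(\frac1{p'},\frac1p\Big),
\]
and the theorem follows because $(\frac1q,\frac1q)$ lies in the triangle they span.

Several ideas come from earlier work. Formula (\ref{herz}) is the classical identity behind
Herz's theorem. The three corners play the part of the spaces $OL^p$, $C_p$, and $R_p$ in
\cite[Section~3]{Run}. Lemma \ref{weights} and the factorization through atoms are a concrete
form of Pisier's description of the norm of $S^p(L^p)$ (\cite[Chapters 1 and 2]{Pis2}), and
the parameters with $s+t=1$ are modelled on his interpolation of rows and columns
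(\cite{Pis1}). Normalizing by powers of marginals and then applying the three lines theorem
is a device of S.~Beigi and P.~Delgosha (\cite{Bei}, \cite{DB}). Whatever we need of these
ideas is proved here.

\section{Preliminaries}

\subsection{Fig\`a-Talamanca--Herz algebras}

Throughout, $G$ is a locally compact group with a left Haar measure, $p\in(1,\infty)$, and
$p'$ is the conjugate exponent. We put
\[
  \theta:=\frac1p\qquad\text{and}\qquad\theta':=\frac1{p'}=1-\theta .
\]
We write $\Simp(G)$ for the space of Borel functions on $G$ with finite range and compact
support. For $f\in L^p(G)$ and $g\in L^{p'}(G)$, let
\[
  (f\ast\check g)(x):=\int_G f(y)\,g(x^{-1}y)\,dy\qquad(x\in G).
\]
The image of the Banach space projective tensor product of $L^p(G)$ and $L^{p'}(G)$ under
this map, with the quotient norm, is $A_p(G)$.

Let $\lambda_p(\mu)$ denote left convolution by $\mu$ on $L^p(G)$. The following classical
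result (\cite[Theorems 9.6 and 10.4]{Pie}) is needed only for the two applications to
amenability at the end.

\begin{theorem}\label{classical}
If $G$ is amenable, then $A_p(G)$ has an approximate identity of norm at most one. If
$\|\lambda_p(\mu)\|=\|\mu\|_1$ for all positive $\mu\in L^1(G)$, then $G$ is amenable.
\end{theorem}

\subsection{Operator spaces and interpolation}

A multilinear map $u\colon E_1\times\dots\times E_r\to F$ of operator spaces is extended to
matrices by
\[
  u(x_1\otimes a_1,\dots,x_r\otimes a_r):=u(x_1,\dots,x_r)\otimes a_1\otimes\dots\otimes a_r
  \qquad(x_j\in E_j,\ a_j\in\M_{n_j}).
\]
We reorder matrix factors freely, since this does not affect norms. We call $u$
\emph{completely contractive} if $\|u(x_1,\dots,x_r)\|\le\|x_1\|\cdots\|x_r\|$ for all
matrices $x_j$ over $E_j$. Two basic facts will be used. The completely contractive bilinear
maps correspond to the complete contractions on the operator space projective tensor product
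$\ptensor$ (\cite[Section 7.1]{ER}). The norm of $x\in\M_n(F)$ is the supremum of $\|T(x)\|$
over all $k$ and all complete contractions $T\colon F\to\M_k$ (\cite[Section 2.3]{ER}).

For a matrix $a$, let $\|a\|_p:=(\tr|a|^p)^{1/p}$, and let $\|a\|_\infty$ be its operator
norm. For a matrix valued function $f$, let $\|f\|_p:=(\int\|f(y)\|_p^p\,dy)^{1/p}$. Under
the complex method, these norms interpolate like the scalar $L^p$-norms
(\cite[Section 2]{PX}). Complex powers of a positive semidefinite matrix are taken on its
support and are zero on its kernel.

Besides multilinear interpolation (\cite[Theorem 4.4.1]{BL}), we use the following direct
consequence of the definition of $(E_0,E_1)_\theta$. Let $\Phi$ be an entire function with
values in a finite-dimensional subspace of $E_0\cap E_1$, bounded on the strip
$0\le\re\zeta\le1$. If $\|\Phi(\zeta)\|_{E_j}\le M_j$ for $\re\zeta=j$ and $j=0,1$, then
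\begin{equation}\label{lines}
  \|\Phi(\theta)\|_{(E_0,E_1)_\theta}\le M_0^{1-\theta}M_1^{\theta}.
\end{equation}
For $E_0=E_1$, this is the three lines theorem.

\section{The operator spaces $OL^p(G)$ and $OA_p(G)$}

For a function $f$ with values in $\M_n$, the canonical matrix norms of $L^\infty(G)$ and of
its predual are
\[
  \|f\|_{OL^\infty}=\operatorname*{ess\,sup}_{y\in G}\|f(y)\|_\infty
  \qquad\text{and}\qquad
  \|f\|_{OL^1}=\sup_{\|b\|_{OL^\infty}\le1}\Big\|\int f\otimes b\,\Big\|_\infty ,
\]
where $b$ takes values in matrices of any size. Pisier's operator space $OL^p(G)$ is $L^p(G)$
with the matrix norms $\|\cdot\|_{OL^p}$ given by
\[
  \M_n(OL^p(G)):=\big(\M_n(OL^\infty(G)),\M_n(OL^1(G))\big)_\theta .
\]

\begin{lemma}\label{weights}
For $f\in\M_n(OL^p(G))$ and $\alpha,\beta\in\M_n$, we have
\[
  \|\alpha f\beta\|_p\le\|\alpha\|_{2p}\,\|f\|_{OL^p}\,\|\beta\|_{2p}.
\]
\end{lemma}

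\begin{proof}
By trilinear interpolation, it is enough to check the exponents $\infty$ and $1$. The first
case is obvious. For the second, let $(\delta_j)$ be the standard basis of $\C^n$, and let
$\Omega:=\sum_j\delta_j\otimes\delta_j$. If $b\in\M_n(L^\infty(G))$ is a contraction, then
\[
  \Big|\int\tr(\alpha f\beta\,b^{\mathrm t})\Big|
  =\Big|\Big\langle\Big(\int f\otimes b\Big)(\beta\otimes1)\Omega,\,
    (\alpha^*\otimes1)\Omega\Big\rangle\Big|
  \le\|\alpha\|_2\|f\|_{OL^1}\|\beta\|_2 .
\]
Now take the supremum over $b$.
\end{proof}

For each $x\in G$, the form $(f,g)\mapsto(f\ast\check g)(x)$ is completely contractive on
$OL^\infty(G)\times OL^1(G)$ and on $OL^1(G)\times OL^\infty(G)$, and hence on
$OL^p(G)\times OL^{p'}(G)$. Therefore $f\otimes g\mapsto f\ast\check g$ extends to a
contraction
\[
  \pi_p\colon OL^p(G)\ptensor OL^{p'}(G)\to\mathcal C_0(G).
\]

\begin{definition}
$OA_p(G)$ is the range of $\pi_p$ with the quotient operator space structure.
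\end{definition}

\begin{remark}
This is the space of \cite[Definition 2.3]{Run}, because $\ker\pi_p$ is the preannihilator of
$\lambda_{p'}(M(G))$. It contains $A_p(G)$ contractively, and
$D:=\operatorname{span}\{f\ast\check g: f,g\in\Simp(G)\}$ is dense in it.
\end{remark}

\section{Atoms and completely contractive bilinear maps}

The functions in the next definition are matrix versions of those in the proof of the
Riesz--Thorin theorem.

\begin{definition}\label{atom}
Let $w,h\in\M_n(\Simp(G))$, where the values of $w$ are contractions and those of $h$ are
positive semidefinite. Let $\rho,\sigma\in\M_n$ be positive definite with
\[
  \int whw^*\le\rho\qquad\text{and}\qquad\int h\le\sigma .
\]
We call
\[
  f_{s,t}:=\rho^{-s/2}\,w\,h^{(s+t)/2}\,\sigma^{-t/2}\qquad(s,t\in\C)
\]
an \emph{atomic family}, and we call its member $f_{1/p,1/p}$ a \emph{$p$-atom}.
\end{definition}

Three properties can be read off from the formula.
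\begin{enumerate}
\item[(A1)] The map $(s,t)\mapsto f_{s,t}$ is entire, takes its values in a finite-dimensional
subspace of $\M_n(\Simp(G))$, and is bounded when $\re s$ and $\re t$ are bounded.
\item[(A2)] For $a,b\in\R$, the family $(f_{s+ia,t+ib})$ is again atomic: replace $w$ by
$\rho^{-ia/2}wh^{i(a+b)/2}\sigma^{-ib/2}$ and $h$ by $\sigma^{ib/2}h\sigma^{-ib/2}$.
\item[(A3)] If $(f_{s,t})$ and $(\xi_{s,t})$ are atomic, then so are $(1\otimes\xi_{s,t})$ and,
on $G\times G$, the family $(y,z)\mapsto f_{s,t}(y)\otimes\xi_{s,t}(z)$: take tensor products
of the data.
\end{enumerate}

\begin{lemma}\label{atombound}
Let $(f_{s,t})$ be an atomic family in $\M_n(\Simp(G))$.
\begin{enumerate}
\item[\rm(i)] We have $\|f_{\theta,\theta}\|_{OL^p}\le1$.
\item[\rm(ii)] If $a\in\M_n$ is positive semidefinite with trace one, then
\[
  \Big\|\int f_{\theta,\theta'}^*\,a^\theta f_{\theta,\theta'}\Big\|_p\le1
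  \qquad\text{and}\qquad
  \Big\|\int f_{\theta',\theta}\,a^\theta f_{\theta',\theta}^*\Big\|_p\le1 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f_{s,t}=l_sr_t$ with $l_s:=\rho^{-s/2}wh^{s/2}$ and $r_t:=h^{t/2}\sigma^{-t/2}$. If
$\re\zeta=0$, the values of $l_\zeta$ and $r_\zeta$ are contractions. If $\re\zeta=1$, then
$\int l_\zeta l_\zeta^*\le1$ and $\int r_\zeta^*r_\zeta\le1$.

(i) For $\re\zeta=0$, we thus have $\|f_{\zeta,\zeta}\|_{OL^\infty}\le1$. For $\re\zeta=1$, the
Cauchy--Schwarz inequality applied to
$\int(l_\zeta\otimes1)(1\otimes b)(r_\zeta\otimes1)$ gives $\|f_{\zeta,\zeta}\|_{OL^1}\le1$.
Now use (\ref{lines}).

(ii) All $f_{s,t}$ are constant on each of finitely many disjoint sets, of measures $c_j<\infty$,
and vanish elsewhere. Pick a point $y_j$ in each of these sets, and let $\Phi(\zeta)$ be the
block column with entries $c_j^{1/2}a^{\zeta/2}f_{\zeta,1-\zeta}(y_j)$. Then
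\[
  \Phi(\zeta)^*\Phi(\zeta)=\int f_{\zeta,1-\zeta}^*\,a^{\re\zeta}f_{\zeta,1-\zeta}.
\]
For $\re\zeta=0$, this matrix is at most $\int r_{1-\zeta}^*r_{1-\zeta}\le1$. For $\re\zeta=1$,
its trace is at most $\tr(a\int l_\zeta l_\zeta^*)\le1$. So $\|\Phi(\zeta)\|_\infty\le1$ on the
first line and $\|\Phi(\zeta)\|_2\le1$ on the second. By (\ref{lines}), we obtain
$\|\Phi(\theta)\|_{2p}\le1$, which is the first inequality. The second follows in the same way
from the block row with entries $c_j^{1/2}f_{1-\zeta,\zeta}(y_j)a^{\zeta/2}$.
\end{proof}

The \emph{marginals} of a vector $\psi\in\C^k\otimes\C^n\otimes\C^m$ are the positive
semidefinite matrices $\psi_1\in\M_n$ and $\psi_2\in\M_m$ determined by
\[
  \tr(a\psi_1)=\langle(1\otimes a\otimes1)\psi,\psi\rangle
  \qquad\text{and}\qquad
  \tr(b\psi_2)=\langle(1\otimes1\otimes b)\psi,\psi\rangle .
\]
Both have trace $\|\psi\|^2$, and their support projections, acting on the respective factors,
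fix $\psi$. Given two such vectors $\phi$ and $\psi$, an $\M_n$-valued function $f$, and an
$\M_m$-valued function $g$, we abbreviate
\begin{equation}\label{tilde}
  \tilde f:=\phi_1^{\theta/2}f\,\psi_1^{\theta/2}
  \qquad\text{and}\qquad
  \tilde g:=\phi_2^{\theta'/2}g\,\psi_2^{\theta'/2}.
\end{equation}

\begin{proposition}\label{criterion}
For a bilinear map $u\colon\Simp(G)\times\Simp(G)\to\M_k$, these conditions are equivalent:
\begin{enumerate}
\item[\rm(i)] $u$ is completely contractive for the norms of $OL^p(G)$ and $OL^{p'}(G)$.
\item[\rm(ii)] $\|u(f,g)\|\le1$ for every $p$-atom $f$ and every $p'$-atom $g$.
\item[\rm(iii)] For all $n$ and $m$, all $f\in\M_n(\Simp(G))$ and $g\in\M_m(\Simp(G))$, and all
$\phi,\psi\in\C^k\otimes\C^n\otimes\C^m$,
\begin{equation}\label{holder}
  |\langle u(f,g)\psi,\phi\rangle|\le\|\tilde f\|_p\,\|\tilde g\|_{p'} .
\end{equation}
\end{enumerate}
\end{proposition}

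\begin{proof}
(i) $\Longrightarrow$ (ii) follows from Lemma \ref{atombound}(i). For (iii) $\Longrightarrow$ (i),
take unit vectors $\phi,\psi$ and apply Lemma \ref{weights}.

(ii) $\Longrightarrow$ (iii): Let $\tilde f=wh^\theta$ be the pointwise polar decomposition, so
that $h=|\tilde f|^p$. For $\varepsilon>0$, put $\rho_1:=\varepsilon1+\int whw^*$ and
$\sigma_1:=\varepsilon1+\int h$. Define $\rho_2$ and $\sigma_2$ likewise from $\tilde g$ and
$p'$. Then
\[
  f_0:=\rho_1^{-\theta/2}\tilde f\,\sigma_1^{-\theta/2}
  \qquad\text{and}\qquad
  g_0:=\rho_2^{-\theta'/2}\tilde g\,\sigma_2^{-\theta'/2}
\]
are a $p$-atom and a $p'$-atom. We move the constant factors to the vectors by setting
\begin{align*}
  \psi(\zeta)&:=\big(1\otimes\sigma_1^{\zeta/2}\psi_1^{-\zeta/2}
     \otimes\sigma_2^{(1-\zeta)/2}\psi_2^{-(1-\zeta)/2}\big)\psi,\\
  \phi(\zeta)&:=\big(1\otimes\rho_1^{\zeta/2}\phi_1^{-\zeta/2}
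     \otimes\rho_2^{(1-\zeta)/2}\phi_2^{-(1-\zeta)/2}\big)\phi .
\end{align*}
At $\zeta=\theta$, these factors cancel those in $f_0$ and $g_0$ up to support projections.
Hence (ii) yields
\[
  |\langle u(f,g)\psi,\phi\rangle|
  =|\langle u(f_0,g_0)\psi(\theta),\phi(\theta)\rangle|
  \le\|\psi(\theta)\|\,\|\phi(\theta)\| .
\]
If $\re\zeta=1$, the third tensor factor in the definition of $\psi(\zeta)$ is a contraction,
so that
\[
  \|\psi(\zeta)\|^2\le
  \tr\big(\sigma_1^{\zeta/2}\psi_1^{-\zeta/2}\,\psi_1\,
  \psi_1^{-\bar\zeta/2}\sigma_1^{\bar\zeta/2}\big)\le\tr\sigma_1 .
\]
Symmetrically, $\|\psi(\zeta)\|^2\le\tr\sigma_2$ if $\re\zeta=0$. The three lines theorem gives
$\|\psi(\theta)\|^2\le(\tr\sigma_1)^\theta(\tr\sigma_2)^{\theta'}$, and in the same way
$\|\phi(\theta)\|^2\le(\tr\rho_1)^\theta(\tr\rho_2)^{\theta'}$. Both bounds tend to
$\|\tilde f\|_p\|\tilde g\|_{p'}$ as $\varepsilon\to0$.
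\end{proof}

Inequality (\ref{holder}) can be integrated over a parameter in three ways. For a function $F$
on $G\times G$, write $F_z(y):=F(y,z)$.

\begin{corollary}\label{three}
Let $u\colon OL^p(G)\times OL^{p'}(G)\to\M_k$ be completely contractive. Let
$F\colon G\times G\to\M_n$ and $H\colon G\times G\to\M_m$ be bounded Borel functions with
compact support, let $\phi,\psi\in\C^k\otimes\C^n\otimes\C^m$, and define $\tilde F$ and
$\tilde H$ as in {\rm(\ref{tilde})}. Then $|\int\langle u(F_z,H_z)\psi,\phi\rangle\,dz|$ is at
most each of
\begin{gather}
  \Big(\int\|\tilde F_z\|_p^p\,dz\Big)^{1/p}
  \Big(\int\|\tilde H_z\|_{p'}^{p'}\,dz\Big)^{1/p'},\label{diag}\\
  \Big\|\Big(\int\tilde F_z^*\tilde F_z\,dz\Big)^{1/2}\Big\|_p\,
  \Big\|\Big(\int\tilde H_z^*\tilde H_z\,dz\Big)^{1/2}\Big\|_{p'},\label{col}\\
  \Big\|\Big(\int\tilde F_z\tilde F_z^*\,dz\Big)^{1/2}\Big\|_p\,
  \Big\|\Big(\int\tilde H_z\tilde H_z^*\,dz\Big)^{1/2}\Big\|_{p'}.\label{row}
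\end{gather}
\end{corollary}

\begin{proof}
The entries of $F$ and $H$ are almost everywhere limits of uniformly bounded sequences in
$\Simp(G)\otimes\Simp(G)$ that are supported in one compact set. By Fubini's theorem and
dominated convergence, we may suppose that the entries lie in $\Simp(G)\otimes\Simp(G)$. Then
$z\mapsto(F_z,H_z)$ takes finitely many nonzero values $(F_j,H_j)$, on sets of measure $c_j$,
where $j=1,\dots,d$.

The bound (\ref{diag}) follows from (\ref{holder}) and H\"older's inequality for sums. For
(\ref{col}), let $e_{ij}$ be the matrix units of $\M_d$, and apply (\ref{holder}) with
$f,g,\psi,\phi$ replaced by
\[
  \sum_jc_j^{1/2}F_j\otimes e_{j1},\qquad \sum_jc_j^{1/2}H_j\otimes e_{j1},\qquad
  \psi\otimes\delta_1\otimes\delta_1,\qquad \sum_j\phi\otimes\delta_j\otimes\delta_j .
\]
Here the first copy of $\C^d$ is grouped with $\C^n$, and the second with $\C^m$. The left side
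of (\ref{holder}) becomes $|\sum_jc_j\langle u(F_j,H_j)\psi,\phi\rangle|$. The new marginals are
$\psi_i\otimes e_{11}$ and $\phi_i\otimes1$, so the right side becomes (\ref{col}). For
(\ref{row}), use $e_{1j}$ instead of $e_{j1}$, together with the vectors
$\sum_j\psi\otimes\delta_j\otimes\delta_j$ and $\phi\otimes\delta_1\otimes\delta_1$.
\end{proof}

\section{Multiplication in operator Fig\`a-Talamanca--Herz algebras}

Write $(R_z\xi)(y):=\xi(yz)$. For $f,g,\xi,\eta\in\Simp(G)$, we have
\begin{equation}\label{herz}
  (f\ast\check g)\,(\xi\ast\check\eta)=\int_G(f\,R_z\xi)\ast(g\,R_z\eta)^\vee\,dz .
\end{equation}
Indeed, the integrand is a continuous, compactly supported function of $z$ with values in
$OA_p(G)$, so the integral exists in that space. Its value at $x\in G$ is
\[
  \int_Gf(y)\,g(x^{-1}y)\int_G\xi(yz)\,\eta(x^{-1}yz)\,dz\,dy ,
\]
and the inner integral equals $(\xi\ast\check\eta)(x)$ by left invariance.

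\begin{theorem}\label{main}
Suppose that $1<p\le q\le2$ or $2\le q\le p<\infty$. For every locally compact group $G$, we
have $OA_q(G)\cdot OA_p(G)\subset OA_p(G)$, and the resulting map
$OA_q(G)\ptensor OA_p(G)\to OA_p(G)$ is completely contractive.
\end{theorem}

\begin{proof}
\emph{Reduction to atoms.} It suffices to show that
\[
  \Simp(G)^4\to OA_p(G),\quad(f,g,\xi,\eta)\mapsto(f\ast\check g)(\xi\ast\check\eta)
\]
is completely contractive for the norms of $OL^p$, $OL^{p'}$, $OL^q$, and $OL^{q'}$. For then,
extending by density and linearizing in each pair of variables, we obtain a completely
contractive bilinear map
\[
  \big(OL^p(G)\ptensor OL^{p'}(G)\big)\times\big(OL^q(G)\ptensor OL^{q'}(G)\big)\to OA_p(G).
\]
Since point evaluations are continuous, it sends $(a,b)$ to $\pi_p(a)\pi_q(b)$, and so it passes
to the quotients.

Let $T\colon OA_p(G)\to\M_k$ be a complete contraction. Then $u(f,g):=T(f\ast\check g)$ is
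completely contractive, and by (\ref{herz}) we have to prove the same for
\[
  U(f,g,\xi,\eta):=\int_Gu(f\,R_z\xi,\,g\,R_z\eta)\,dz .
\]
It is enough to prove $\|U(f,g,\xi,\eta)\|\le1$ when $f,g,\xi,\eta$ are atoms for the exponents
$p,p',q,q'$, respectively. Indeed, for fixed atoms $f$ and $g$, Proposition \ref{criterion}
with exponent $q$ extends this bound to all matrices $\xi$ and $\eta$ of norm at most one. For
fixed $\xi$ and $\eta$, it then does the same for $f$ and $g$.

So fix a $p$-atom $f$ and a $p'$-atom $g$. Let $\Delta$ be the set of all $(s,t)\in\R^2$ such that
\begin{equation}\label{delta}
  \|U(f,g,\xi_{s,t},\eta_{1-s,1-t})\|\le1
\end{equation}
for any two atomic families $(\xi_{s,t})$ and $(\eta_{s,t})$. We must show that
$(\frac1q,\frac1q)\in\Delta$.

\smallskip
\emph{Three points of $\Delta$.} Abbreviate $\xi:=\xi_{s,t}$ and $\eta:=\eta_{1-s,1-t}$. The
matrix in (\ref{delta}) is $\int u(F_z,H_z)\,dz$, where
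\[
  F(y,z)=f(y)\otimes\xi(yz)\qquad\text{and}\qquad H(y,z)=g(y)\otimes\eta(yz).
\]
We test it against unit vectors $\phi,\psi$ and use Corollary \ref{three}. In each of the
bounds (\ref{diag})--(\ref{row}), the integration over $z$ can be carried out first, with $y$
fixed. By left invariance, we may therefore compute these bounds with
\[
  F(y,z)=f(y)\otimes\xi(z)\qquad\text{and}\qquad H(y,z)=g(y)\otimes\eta(z)
\]
instead. In each of the following cases we show that the factor containing $F$ is at most one.
The same argument with $p'$ in place of $p$ applies to the factor containing $H$.
\begin{itemize}
\item Let $(s,t)=(\theta,\theta)$. By (A3), $F$ is a $p$-atom on $G\times G$. The first factor
of (\ref{diag}) is $\|\phi_1^{\theta/2}F\psi_1^{\theta/2}\|_p$, which is at most one by Lemmas
\ref{weights} and \ref{atombound}(i).
\item Let $(s,t)=(\theta,\theta')$, and put
$\alpha:=\big(\int(1\otimes\xi)^*\phi_1^\theta(1\otimes\xi)\big)^{1/2}$. By (A3) and Lemma
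\ref{atombound}(ii), we have $\|\alpha\|_{2p}\le1$. Since $F_z=(1\otimes\xi(z))(f\otimes1)$, the
first factor of (\ref{col}) is $\|\alpha(f\otimes1)\psi_1^{\theta/2}\|_p$. This is at most one
by Lemmas \ref{weights} and \ref{atombound}(i).
\item Let $(s,t)=(\theta',\theta)$, and put
$\beta:=\big(\int(1\otimes\xi)\psi_1^\theta(1\otimes\xi)^*\big)^{1/2}$. For the same reasons,
$\|\beta\|_{2p}\le1$, and the first factor of (\ref{row}) is
$\|\phi_1^{\theta/2}(f\otimes1)\beta\|_p\le1$.
\end{itemize}
Hence $(\theta,\theta)$, $(\theta,\theta')$, and $(\theta',\theta)$ belong to $\Delta$.

\smallskip
\emph{Convexity of $\Delta$.} Let $P_0,P_1\in\Delta$, and substitute
$(s,t)=(1-\zeta)P_0+\zeta P_1$ into the matrix in (\ref{delta}). By (A1), we obtain an entire
function of $\zeta$ that is bounded on the strip $0\le\re\zeta\le1$. By (A2), its norm is at most
one on both boundary lines, and hence on the whole strip. Thus $\Delta$ is convex.

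Consequently, $\Delta$ contains the midpoint $(\frac12,\frac12)$ of $(\theta,\theta')$ and
$(\theta',\theta)$, and then the segment from this point to $(\frac1p,\frac1p)$. By hypothesis,
$(\frac1q,\frac1q)$ lies on that segment.
\end{proof}

\begin{remark}
This is \cite[Theorem 4.7]{Run}. In the arXiv version of that statement, the target is misprinted
as $A_p(G)$; the proof and the applications there concern $OA_p(G)$.
\end{remark}

The case $q=p$, for which only the first of the three points is needed, reads:

\begin{corollary}
For every $G$ and every $p\in(1,\infty)$, the pointwise product makes $OA_p(G)$ a completely
contractive Banach algebra.
\end{corollary}

For completeness, we deduce the two other principal results of \cite{Run}. The arguments follow
the classical pattern, as they do there.

\begin{corollary}
If $G$ is amenable and $p,q$ are as in Theorem {\rm\ref{main}}, then $OA_q(G)$ is a dense
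subspace of $OA_p(G)$, and the inclusion map is completely contractive.
\end{corollary}

\begin{proof}
Let $(e_\nu)$ be an approximate identity in the unit ball of $A_p(G)$, and let
$\omega\in\M_n(D)$. By Theorem \ref{main},
\[
  \|\omega\|_{\M_n(OA_p(G))}=\lim_\nu\|e_\nu\omega\|_{\M_n(OA_p(G))}
  \le\|\omega\|_{\M_n(OA_q(G))}.
\]
The claim follows because $D$ is dense in both spaces and both norms dominate the uniform norm.
\end{proof}

\begin{theorem}
For each $p\in(1,\infty)$, these conditions on $G$ are equivalent:
\begin{enumerate}
\item[\rm(i)] $G$ is amenable.
\item[\rm(ii)] The unit ball of $OA_p(G)$ contains an approximate identity.
\item[\rm(iii)] Some ball of $OA_p(G)$ contains an approximate identity.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Longrightarrow$ (ii) follows from Theorem \ref{classical}, since $A_p(G)$ lies densely and
contractively in $OA_p(G)$. Clearly, (ii) implies (iii).

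(iii) $\Longrightarrow$ (i): Let $(e_\nu)$ be an approximate identity with bound $C$. If
$K\subset G$ is compact and $V$ is a compact neighborhood of the identity, then
$|V|^{-1}1_{KV}\ast\check1_V\in D$ equals $1$ on $K$. Hence $e_\nu\to1$ uniformly on compact sets.

Let $\mu\in L^1(G)$ be positive. The form $(f,g)\mapsto\int fg$ is completely contractive, so it
satisfies (\ref{holder}), by continuity for all matrices over $L^p(G)$ and $L^{p'}(G)$. Convolution
by $\mu$ commutes with constant matrix factors, and the pointwise triangle inequality gives
$\|\mu\ast\tilde g\|_{p'}\le\|\lambda_{p'}(\mu)\|\,\|\tilde g\|_{p'}$. By Proposition
\ref{criterion}, the form
\[
  (f,g)\mapsto\int f\,(\mu\ast g)=\int(f\ast\check g)\,\mu
\]
is therefore completely bounded with norm at most $\|\lambda_{p'}(\mu)\|$. The same bound holds for
the functional $\omega\mapsto\int\omega\mu$ on $OA_p(G)$, so that
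\[
  \|\mu\|_1=\lim_\nu\Big|\int e_\nu\,\mu\Big|\le C\,\|\lambda_{p'}(\mu)\| .
\]
Applying this to the convolution powers of $\mu$ and taking roots, we obtain
$\|\mu\|_1=\|\lambda_{p'}(\mu)\|$. By Theorem \ref{classical}, $G$ is amenable.
\end{proof}

\section*{Conclusion}

The results of Section~4 are Runde's; our contribution is their proof. The passage from Herz's
formula (\ref{herz}) to matrix norms requires only the scalar inequality (\ref{holder}), whose
weights depend on the test vectors and not on the functions. This is why the inequality can be
integrated, and why the fundamental operator can be replaced by a change of variables in an
ordinary integral. The restriction on $q$ enters only in the last line of the proof of Theorem
\ref{main}: the points $(\frac1q,\frac1q)$ with $q$ between $p$ and $2$ are exactly those in which
our triangle meets the diagonal.

\end{document}
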